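# Crossover to Hard-Core Repulsion for Two Directed Polymers in Random Media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two directed polymers in the same random potential, coupled by a contact repulsion $\epsilon$, are expected to separate beyond an overlap length $L_c\sim\epsilon^{-3/2}$. We determine the whole crossover rigorously for the zero-temperature lattice model with exponential disorder. At fixed $L/L_c$, the energy and the overlap converge to those of an explicit variational problem in the directed landscape. For $L\ll L_c$, the mean overlap deficit has the droplet exponent $2/3$. For $L\gg L_c$, the repulsion is equivalent to a hard core, and the total energy fluctuates as the sum of the two largest eigenvalues of a random matrix. This gives an exact sum rule for the overlap scaling function and rules out factorization into two independent polymers.

## I. Introduction

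Scaling theories of glassy phases predict that an arbitrarily weak perturbation reorganizes the equilibrium state beyond a finite overlap length [1]. The directed polymer in random media (DPRM) in $1+1$ dimensions is a natural place to test this chaos. Sales and Yoshino [2] examined five perturbations by scaling arguments, a replica ansatz and transfer matrices. They concluded that each produces a crossover governed by $L/L_c$, beyond which the replicated partition function of two copies factorizes. The prototype of their mechanism is a contact repulsion between the copies.

This perturbation was proposed as a test of replica symmetry breaking by Parisi and Virasoro [3], and was applied to the DPRM by Parisi [4] and Mézard [5]. Later studies used scaling, renormalization and numerics [6–8]. Tang [7], in particular, observed on hierarchical lattices that weak and hard-core repulsion give interaction energies of the same order.

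Rigorous work on chaos has concerned other perturbations. Ganguly and Hammond [9,10] located the onset of disorder chaos, and Bhatia [11] obtained subsequential limits at the critical scale. Ganguly, Ginsburg and Himwich [12] proved a form of temperature chaos. For repulsion, the two solvable extremes are understood. Uncoupled polymers converge to geodesics of the directed landscape [13], and hard-core polymers are described by its disjoint optimizers [14]. We know of no limit theorem for a finite nonzero repulsion, to which the exact solution does not apply.

Here we identify the scaling limit for every strength of the repulsion. We confirm the crossover proposed in [2] and express its scaling function through the directed landscape. We also find the strongly perturbed limit exactly, and it differs from the factorized one.

Section II defines the model and Section III states the results. Section IV sets up the mapping to the directed landscape. Section V bounds the cost of leaving the ground state. Sections VI and VII treat the crossover and the strongly perturbed regime, and Section VIII concludes.

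## II. Model

We use the zero-temperature lattice model of [2], with exponential instead of uniform disorder. A configuration satisfies $u(0)=0$ and $u(z+1)-u(z)=\pm1$. Its end $u(L)$ is either *free*, as in [2], or *pinned* at $0$ with $L$ even. Paths obeying the chosen boundary conditions are called admissible.

The potential is $-\omega(u,z)$, where the $\omega$ are independent exponential variables of mean one. Two real replicas have energy

$$H=-\sum_{z=1}^L\big[\omega(u_A(z),z)+\omega(u_B(z),z)\big]+\epsilon N. \tag{1}$$

Here $N$ counts the rows $z\ge1$ with $u_A(z)=u_B(z)$, omitting a pinned end. The overlap is $q=N/L$. The hard core is $\epsilon=\infty$, with the convention $\infty\cdot0=0$.

Put $t=z/L$ and $x=u/(2L^{2/3})$. A path $\pi$ from row $z$ to row $z'$ has scaled weight

$$W(\pi)=\frac1{2L^{1/3}}\sum_{z<i\le z'}\big[\omega(u(i),i)-2\big]. \tag{2}$$

Let $\mathcal L_L(x,s;y,t)$ be the maximal weight between two sites, and let $\gamma_L$ be the admissible path of maximal weight. The excitation energy of an admissible path is $\ell(\pi)=W(\gamma_L)-W(\pi)\ge0$. Define

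$$\lambda=\tfrac12\epsilon L^{2/3},\qquad \Gamma_L(\lambda)=\min_{\pi_A,\pi_B}\big[\ell(\pi_A)+\ell(\pi_B)+\lambda q\big]. \tag{3}$$

The ground-state energy of (1) is then

$$H_{\min}(\epsilon)=-4L-2L^{1/3}\big[2W(\gamma_L)-\Gamma_L(\lambda)\big]. \tag{4}$$

We write $q_L$ for the overlap of any ground state. An overline denotes the disorder average, and $c,C$ are positive constants that may change between lines.

## III. Scaling Form of the Crossover

The droplet argument compares $\epsilon L$ with $L^{1/3}$. It predicts that $q$ depends on $\lambda=\frac12(L/L_c)^{2/3}$, where $L_c=\epsilon^{-3/2}$, and that $1-\overline q\sim\lambda$ for small $\lambda$ [2,5].

Let $\mathcal L$ be the directed landscape. The weight $W(\pi)$ of a continuous path is the infimum over partitions of $\sum_i\mathcal L(\pi(t_i),t_i;\pi(t_{i+1}),t_{i+1})$. Define $\gamma$ and $\ell$ on $[0,1]$ as on the lattice, and set

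$$\Gamma(\lambda)=\inf_{\pi_A,\pi_B}\Big[\ell(\pi_A)+\ell(\pi_B)+\lambda\,\mathrm{Leb}\{t:\pi_A(t)=\pi_B(t)\}\Big]. \tag{5}$$

Both $\Gamma_L$ and $\Gamma$ are concave and nondecreasing, with values in $[0,\lambda]$. The following results hold for both boundary conditions.

**Theorem 1 (crossover).** Let $L\to\infty$ with $\lambda_L\to\lambda\in[0,\infty]$. Then $(W(\gamma_L),\Gamma_L(\lambda_L))$ converges in law to $(W(\gamma),\Gamma(\lambda))$, jointly for finitely many such sequences. For $\lambda\in(0,\infty)$ outside a deterministic countable set, $q_L$ converges in law to $\Gamma'(\lambda)$.

The scaling function of the mean overlap is therefore $Q(\lambda)=\overline{\Gamma'(\lambda+)}$.

**Theorem 2 (weakly perturbed regime).** For small $\lambda$,

$$c\lambda\le1-Q(\lambda)\le C\lambda\log^8(1/\lambda). \tag{6}$$

If $\lambda_L\to0$, then $q_L\to1$ in probability.

Let $\xi_1>\xi_2$ be the top two points of the Airy$_\beta$ point process. For a pinned end take $\beta=2$ (GUE) and $\nu=1$. For a free end take $\beta=1$ (GOE) and $\nu=2^{-2/3}$.

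**Theorem 3 (strongly perturbed regime).** Suppose $\epsilon L^{2/3}\to\infty$, however slowly. Then $H_{\min}(\infty)-H_{\min}(\epsilon)$ and the ground-state contact energy $\epsilon N$ are $o(L^{1/3})$ in probability, and

$$-\frac{H_{\min}(\epsilon)+4L}{2L^{1/3}}\ \Longrightarrow\ \nu(\xi_1+\xi_2). \tag{7}$$

This law is not a translate of the limit law for two independent polymers. Moreover $\Gamma(\lambda)\uparrow\Gamma(\infty)$ almost surely as $\lambda\to\infty$, and

$$\int_0^\infty\Gamma'(\lambda)\,d\lambda\overset{d}{=}\nu(\xi_1-\xi_2),\qquad \int_0^\infty Q(\lambda)\,d\lambda=\nu\,\overline{\xi_1-\xi_2}. \tag{8}$$

## IV. Mapping to the Directed Landscape

### A. Known results

We use the following facts.

**(K1)** The field $\mathcal L_L$ converges in law to $\mathcal L$, uniformly on compact subsets of $\{s<t\}$ [15].

**(K2)** The landscape is continuous, and any two time-ordered points are joined by a geodesic [13]. Its restrictions to time strips with disjoint interiors are independent. Its law is invariant under translations, under $1:2:3$ scaling, and under the shear
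$$\mathcal L\mapsto\mathcal L(x+vs,s;y+vt,t)+2v(y-x)+v^2(t-s).$$
The variable $\mathcal L(0,0;0,1)$ has the GUE Tracy–Widom law, whose mean is negative. The increments of $\mathcal L(0,0;\cdot,t)$ are locally absolutely continuous with respect to Brownian motion [21].

**(K3)** Almost surely, for $s<s'<t'<t$ and $B<\infty$, the geodesics on $[s,t]$ with ends in $[-B,B]$ have finitely many restrictions to $[s',t']$. Each restriction is part of the unique geodesic between two rational points [16].

**(K4)** Take two segments of width $d^{2/3}$, lying $d$ rows apart, with the slopes $v$ between them bounded away from $\pm1$. Outside an event of probability $Ce^{-cR}$, all maximal sums of $\omega$ between them lie within $Rd^{1/3}$ of $d(1+\sqrt{1-v^2})$ [17, Theorems 4.1 and 4.2].

**(K5)** The Robinson–Schensted–Knuth (RSK) map is a volume-preserving bijection from the weights in the triangle $|u|\le i\le z$ to nonnegative arrays that increase along lattice steps [18]. Its entries in rows $z$ and $z-1$ are the maximal sums of $\omega$ from the origin, inclusive. The total weight equals the sum of row $z$, minus the sum of row $z-1$, plus a function of the other entries.

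**(K6)** The hard-core problem has the limit
$$(W(\gamma_L),\Gamma_L(\infty))\Longrightarrow\nu(\xi_1,\xi_1-\xi_2).$$
Indeed, by Greene's theorem the best pinned path and the best disjoint pair collect $\mu_1$ and $\mu_1+\mu_2$, up to corner weights, where $\mu$ is the RSK shape. For a free end, reflect the triangle in row $L$ and double the weights in that row. The two values are then $\mu_1/2$ and $(\mu_1+\mu_2)/2$. The shape has density proportional to $\prod_{i<j}|\mu_i-\mu_j|^\beta e^{-\beta\sum\mu_i/2}$, with $m=L/2+1$ or $m=L+1$ parts respectively [19]. Finally, $(\mu_i-4m)/(2^{4/3}m^{1/3})$ converges jointly to $\xi_i$ [20].

We also need the *tilt symmetry*. Fix $t_0\in(0,1)$. Let $\psi(t)=\min(t,t_0)/2$, subtracting $tt_0/2$ if the end is pinned. Shear the strips on either side of $t_0$ separately. By (K2), the functional $\pi\mapsto W(\pi+v\psi)+v\pi(t_0)$ has the law of $W$ up to an additive constant. Hence the excitation energies and overlaps of the tilted weight $W(\pi)+v\pi(t_0)$ have the same law for every $v$.

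### B. Transverse displacements

Dyadic intervals are closed, and level $j$ means length $\rho=2^{-j}$. Endpoints of path segments are rounded down to rows. In the geometric estimates the intervals contain at least $L^{1/5}$ rows, so rounding only changes constants.

Let $R_L$ be the least $R\ge1$ with the following property. For every dyadic $[s,t]\subset[0,1]$ with $\rho\ge L^{-4/5}$, and all sites $x,y$,

$$-A\rho^{1/3}\le\mathcal L_L(x,s;y,t)+\frac{(y-x)^2}{\rho}\le A\rho^{1/3},\qquad A=R+C_0j+|x|+|y|. \tag{9}$$

The lower bound is required only when $|y-x|\le(L\rho)^{1/7}\rho^{2/3}$.

The function $1+\sqrt{1-v^2}$ lies below $2-v^2/2$ and differs from it by $O(v^4)$. Thus (K4) controls (9) on each pair of windows of width $\rho^{2/3}$. Slopes near $\pm1$ follow by monotonicity in the endpoints, because the maximal sum is then close to $d$ while the parabola is at least $3d/2$. A union bound with $C_0$ large gives
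$$P(R_L>R)\le Ce^{-cR}.$$
By (K1), $\mathcal L$ satisfies both bounds at all levels and for all $x,y$, with a constant $R_\infty$ that also has an exponential tail.

**Lemma 1.** Let $\pi$ be admissible with excitation energy at most $\ell$. Let $[s,t]$ be dyadic of level $j$, with $\rho\ge L^{-4/5}$. Then
$$|\pi(s)|,|\pi(t)|\le C\sqrt{R_L+\ell},\qquad |\pi(t)-\pi(s)|\le C\big(\sqrt{R_L+j}\,\rho^{2/3}+\sqrt{\ell\rho}\big),$$
provided the last bound is at most $(L\rho)^{1/7}\rho^{2/3}$.

In the landscape the same holds with $R_\infty$ and without provisos. There, every geodesic on $[s,t]$ with ends $x,y$ stays within $C\sqrt{R_\infty+j+|x|+|y|}\,\rho^{2/3}$ of its chord.

*Proof.* At level $0$, compare $\pi$ with the best path ending at $0$ and use (9).

Next, let $e$ be the deviation of $\pi$ from its chord at the midpoint of a dyadic interval. The weight of this piece is within $\ell$ of the maximum between its ends. Apply the lower bound (9) to the interval and the upper bound to its halves. This gives $4e^2/\rho\le C(A+|e|)\rho^{1/3}+\ell$, hence

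$$e^2\le C(A\rho^{4/3}+\ell\rho). \tag{10}$$

Summing over levels, the largest absolute position $M$ at the times considered satisfies $M\le C\sqrt{R_L+M+\ell}$. This gives the first bound. The displacement over a half interval is at most half that over its parent, plus $|e|$. Since $1/2<2^{-2/3}$, the second bound follows by induction. The proviso at level $j$ implies it at all coarser levels, which justifies each use of the lower bound in (9).

For a geodesic, sum (10) with $\ell=0$ over the levels from $j$ onward. ∎

### C. Limits of low-energy configurations

It suffices to identify limits along subsequences. By Skorokhod's theorem we may therefore assume that, almost surely, $\mathcal L_L\to\mathcal L$ and $R_L$ is bounded.

**Lemma 2.** Almost surely:

(a) Admissible paths $\pi_L$ with bounded $\ell$ have uniformly convergent subsequences. If $\pi_L\to\pi$, then $\limsup W(\pi_L)\le W(\pi)$.

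(b) Every admissible continuum path of finite weight is a uniform limit of admissible lattice paths whose weights converge to its weight.

(c) The maximizer $\gamma$ exists and is unique. Also $\gamma_L\to\gamma$ and $W(\gamma_L)\to W(\gamma)$.

*Proof.* Lemma 1 applies down to $\rho\asymp L^{-2/5}$. Below that scale a lattice path moves by $O(L^{1/3}\rho)=o(1)$. This gives compactness. The weight is at most every partition sum, so (a) follows.

For (b), join the points of $\pi$ at the times of a partition by optimal lattice segments. The weights converge to the partition sum, which is at least $W(\pi)$. Refine the partition slowly and apply (a).

By (a) and (b), every limit of $\gamma_L$ maximizes $W$. For uniqueness we argue as in [22]. The maximum of $W(\pi)+v\pi(t_0)$ is convex in $v$, so the maximizing value of $\pi(t_0)$ is unique for all but countably many $v$. By the tilt symmetry it is almost surely unique at $v=0$. Now take all rational $t_0$. ∎

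## V. Energy Cost of Excursions

Two lattice paths with the same limit could in principle avoid each other on small scales and escape the repulsion. We show that this is too expensive.

Let $G_L(I)$ be the least excitation energy of an admissible path that differs from $\gamma_L$ in every row of $I$. Let $G(I)$ be the corresponding infimum in the landscape.

**Proposition 3.** Let $I$ be dyadic of length $r$, and let $0<h\le1$ with $hr^{1/3}\ge L^{-1/4}$. Then

$$P\big(G_L(I)\le hr^{1/3}\big)\le Ch\log^8\frac2{hr}. \tag{11}$$

The same bound holds for $G(I)$ for all $0<h\le1$.

The continuum statement follows from the lattice one, since Lemma 2 gives $\limsup G_L(I)\le G(I)$. For the lattice we distinguish narrow and wide excursions. This division, and the use of a correlation inequality for narrow ones, come from Ganguly and Hammond's work on the Brownian model [9,10].

We may assume that $hr$ is small, which forces $L$ to be large. Put $R=\log^2(2/(hr))$ and $\Omega=\{R_L\le R\}$, so that $P(\Omega^c)\le Ch$. Divide the second quarter $I'$ of $I$ into $k$ strips of length $\tau$, where $k\in[R^2,2R^2)$ is a power of two. Since $r\ge L^{-3/4}$, we have $L\tau\ge L^{1/5}$.

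On $\Omega$, Lemma 1 and (9) show that any path with $\ell\le r^{1/3}$ has weight at least $-CRr^{1/3}$ on $I'$.

### A. Narrow excursions

Let $\tau^{1/3}X$ be the maximal weight across a strip between two given windows of width $\delta\tau^{2/3}$. There are constants $\delta,\theta,c>0$ such that, for $L\tau$ large and all positions of the windows,

$$\overline{e^{\theta X}}\le e^{-c}. \tag{12}$$

To see this, take any sequence with $\delta\to0$ and $L\tau\to\infty$. Along a subsequence, $X$ converges in law to $\mathcal L(0,0;0,1)-v^2$ for some $v\in[0,\infty]$. The tail estimate behind (9) makes $e^{\theta X}$ uniformly integrable for small $\theta$. For small $\theta$ the limiting expectation is bounded below one, uniformly in $v$, because the Tracy–Widom mean is negative. So no sequence can violate (12).

Fix a lattice path $g$. Let $\mathcal T_g$ be the event that some segment across $I'$ avoids $g$, lies within $\delta\tau^{2/3}/2$ of $g$ at all $k+1$ division times, and has weight at least $-CRr^{1/3}$. The strips are independent, and $Rr^{1/3}/(k\tau^{1/3})\le CR^{-1/3}$ is small. Hence (12) gives $P(\mathcal T_g)\le e^{-ck/2}$.

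The event $\mathcal T_g$ depends only on the weights off $g$, and increases with them. Given the weights on $g$, the event $\{\gamma_L=g\}$ decreases with the others. Harris' inequality therefore gives
$$\sum_gP(\mathcal T_g,\ \gamma_L=g)\le e^{-ck/2}\le Ch .$$

### B. Wide excursions

It remains to treat a path farther than $\delta\tau^{2/3}/2$ from $\gamma_L$ at some division time $t=z/L$. We adapt the idea of Gibbs resampling [21]. In unscaled units put
$$w=\lfloor\delta(L\tau)^{2/3}/4\rfloor,\qquad \eta=2h(Lr)^{1/3}.$$

For $|u|\le z$, let $F(u)$ be the maximal sum of $\omega$ from the origin to whichever of $(u,z)$ and $(u,z-1)$ is a site. Thus $F$ is a zigzag with peaks in row $z$. At a peak let $F^+(u)$ be the best admissible continuation, and put $\Phi=F+F^+$. The event in question requires $\Phi$ to come within $\eta$ of its maximum at distance greater than $4w$ from its maximizer $u^*$.

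Condition on $F^+$ and on the lower RSK entries. By (K5), $F$ has density proportional to
$$\exp\Big[-\tfrac12\sum_u|F(u+1)-F(u)|-\tfrac12F(-z)-\tfrac12F(z)\Big]$$
on the zigzags lying above a fixed barrier.

Cut the row, at peaks, into cells of $2w$ steps. In each cell let $U$ and $D$ be the total sizes of the $w$ upward and the $w$ downward steps. Call a cell $J$ *regular* if both its neighbors satisfy
$$U,D\ge w/2,\qquad |U-D|\le C_1R\sqrt w .$$

*The cell containing $u^*$ is regular on $\Omega$, except with probability $CLe^{-cw}$.* Its neighbors exist because Lemma 1 gives $|u^*|=o(z)$. Each step is at least the weight $\omega$ at its peak, which gives the first condition.

For the second, let $u$ be a peak within $4w$ of $u^*$. Join it to $\gamma_L$ at times $t\pm\tau$. Lemma 1 and (9) give
$$F(u)\ge F(u^*)-CR\sqrt w,\qquad F^+(u)\ge F^+(u^*)-CR\sqrt w .$$
Since $\Phi(u)\le\Phi(u^*)$, it follows that $|F(u)-F(u^*)|\le CR\sqrt w$. As $U-D$ is the increment of $F$ across a cell, the claim holds with $C_1$ large.

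Now let $J$ be regular and $0\le s\le\sqrt w/R$. In its left neighbor, multiply upward steps by $1+s/(2U)$ and downward steps by $1-s/(2D)$. In its right neighbor do the same with $-s$.

This injective map raises $F$ by $s$ on $J$, lowers it nowhere, and leaves it unchanged outside the three cells. It preserves the density above and respects the barrier. Each neighbor contributes to the Jacobian a factor
$$\Big[\Big(1\pm\frac s{2U}\Big)\Big(1\mp\frac s{2D}\Big)\Big]^{w-1}\ge\exp\Big[-C\,\frac{s|U-D|+s^2}{w}\Big]\ge c .$$

Let $\Delta_J$ be the maximum of $\Phi$ on $J$ minus its maximum outside the three cells. The map increases $\Delta_J$ by exactly $s$. Therefore
$$P(J\text{ regular},\ 0\le\Delta_J\le\eta)\le C\,P(s\le\Delta_J\le s+\eta).$$
At most four cells have $\Delta_J>0$. Averaging over $s$ and summing over $J$ bounds the sum of the left sides by $CR\eta/\sqrt w\le CRhk^{1/3}$.

Summing over the $k+1$ division times gives $ChR^4$. The error $CkLe^{-cw}$ is at most $Ch$, since $h\ge L^{-1/4}$. This proves Proposition 3. ∎

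### C. Convergence of the overlap

Consider dyadic intervals of length $r\ge1/(2L)$ that contain a row. Call such an interval *cheap* if $G_L(I)\le r^{5/6}$. Then

$$P(I\text{ is cheap})\le Cr^{1/7}, \tag{13}$$

and the same holds for all dyadic intervals in the landscape.

For $r\ge L^{-1/2}$, and in the landscape, use (11) with $h=r^{1/6}$. For smaller $r$, consider one row of $I$. Given all other weights, a site belongs to $\gamma_L$ when its weight exceeds a threshold, and the excess is the unscaled cost of avoiding that site. By lack of memory, the excess is at most $a$ with conditional probability at most $a$. This gives the bound $2L^{1/3}r^{5/6}\le2r^{1/6}$.

As in [11], we sum expected durations over scales. By (13), $Y_L=\sum_{I\text{ cheap}}|I|^{9/10}$ has bounded mean. We include it in the Skorokhod coupling, so that it too is almost surely bounded. Below, row $z$ stands for the time interval $((z-1)/L,z/L]$.

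**Lemma 4.** Almost surely, whenever $\pi_L\to\pi$ uniformly with $\ell(\pi_L)$ bounded, the symmetric difference of $\{\pi_L=\gamma_L\}$ and $S=\{\pi=\gamma\}$ has measure tending to zero.

*Proof.* Uniform convergence handles times outside $S$.

Fix $\delta>0$. Choose a finite set $S'\subset S$ such that each component of $[0,1]\setminus S'$ either has length at most $\delta$ or misses $S$. Fix a small $a>0$. For each $t\in S'\cap(0,1)$, replace $\pi_L$ on $[t-a,t+a]$ by two optimal segments through $(\gamma_L(t),t)$. Since $\pi(t)=\gamma(t)$, this increases $\ell$ by at most $o(1)$.

An excursion of the modified path is a maximal run $E$ of rows in which it differs from $\gamma_L$. Its cost is the excitation energy of the path making only that excursion. These costs are nonnegative and sum to $\ell$. Up to rounding, every excursion meeting $S$ has length at most $\delta$.

Each $E$ contains all the rows of one of our dyadic intervals $I$, with $|E|/8\le|I|\le|E|$. If $I$ is not cheap, the cost of $E$ is at least $(|E|/8)^{5/6}$. The excursions of length at most $2\delta$ therefore have total length at most
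$$C\ell\,\delta^{1/6}+CY_L\,\delta^{1/10}.$$
The modification affected a time at most $2a|S'|+o(1)$. Let $L\to\infty$, then $a\to0$, then $\delta\to0$. ∎

## VI. Crossover Regime

### A. Convergence at finite $\lambda$

Take admissible lattice paths $\pi_1,\dots,\pi_m$ and sort them, together with $\gamma_L$, in each row. The sorted paths are admissible and visit the same sites with the same multiplicities. The leftmost and rightmost therefore satisfy

$$\ell(\pi_-)+\ell(\pi_+)\le\sum_i\ell(\pi_i). \tag{14}$$

They meet only where every $\pi_i$ equals $\gamma_L$. In particular, the minimum in (3) is attained by a pair with $\pi_A\le\gamma_L\le\pi_B$.

Let $\lambda_L\to\lambda\in[0,\infty]$. Take such pairs along a subsequence on which $\Gamma_L(\lambda_L)$ is bounded. By Lemma 2 we may assume that they converge. Their contact set is $\{\pi_A=\gamma_L\}\cap\{\pi_B=\gamma_L\}$, so their overlaps converge to that of the limit by Lemma 4. If $\lambda=\infty$, the limiting overlap is zero. Consequently

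$$\liminf\Gamma_L(\lambda_L)\ge\Gamma(\lambda). \tag{15}$$

This holds almost surely for all sequences $\lambda_L$ at once.

For $\lambda<\infty$, approximate any continuum pair by Lemma 2(b). Uniform convergence shows that the upper limit of the overlaps is at most the overlap of the pair. This gives the matching upper bound, and also shows that the infimum in (5) is attained.

The overlap $q_L$ is a supergradient of the concave function $\Gamma_L$ at $\lambda_L$. It thus converges to $\Gamma'(\lambda)$ wherever that derivative exists. The derivative exists almost surely at each point of differentiability of $\overline\Gamma$, hence outside a deterministic countable set. This proves Theorem 1 for finite $\lambda$.

### B. Weakly perturbed regime

Take a minimizer of (5). Removing an excursion $E$ from one path raises the overlap by at most $|E|$, so the cost of $E$ is at most $\lambda|E|$. The excursion contains a dyadic interval with $|I|\ge|E|/4$. Hence
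$$1-q\le8\sum_I|I|\,\mathbf 1\{G(I)\le4\lambda|I|\}.$$
By (11) with $h=4\lambda r^{2/3}$, the mean of the right side is at most $C\lambda\log^8(1/\lambda)$. The overlap of a minimizer at $2\lambda$ is at most $\Gamma'(\lambda+)$. This gives the upper bound in (6). Since overlaps decrease with the coupling, it also shows that $q_L\to1$ when $\lambda_L\to0$.

For the lower bound we make the tilt argument of [5,6] precise. The best weight through $(x,1/2)$ is $f(x)+f^+(x)$, where $f=\mathcal L(0,0;\cdot,1/2)$ and $f^+$ are independent. This profile is continuous and decays quadratically by (9).

With positive probability it is not concave. Otherwise, using the same $f^+$ twice, the difference of two independent copies of $f$ would have locally bounded variation, contrary to (K2). When the profile is not concave, some tilt $v^*$ at time $1/2$ has two distinct optimal paths.

Choose $B$ so that the following hold together with probability at least $1/B$:

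- $|v^*|\le B$;
- the two paths have overlap at most $1-1/B$;
- all optimal midpoints for $|v|\le B+1$ lie in $[-B,B]$.

For $|v-v^*|\le s\le1$, both paths then have tilted excitation energy at most $2Bs$. Let $p(s)$ be the probability that, at tilt $v$, some pair obeys these bounds on energy and overlap. By the tilt symmetry it does not depend on $v$. Integrating over $|v|\le B+1$ gives $(2B+2)p(s)\ge2s/B$.

Take $v=0$ and $s=\lambda/(8B^2)$. With probability at least $c\lambda$,
$$\Gamma'(\lambda+)\le\Gamma(\lambda)/\lambda\le1-\frac1{2B}.$$
This proves Theorem 2. ∎

## VII. Strongly Perturbed Regime

At $\lambda=\infty$, formula (5) still allows contact on a set of measure zero. Avoiding $\gamma$ for a time $r$ costs about $r^{1/3}\gg r$, so removing a null set need not be cheap. We show that it is cheap for the contact sets of pairs with finite energy.

### A. Removal of residual contacts

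Almost surely there is a finite $M$ such that

$$G(I)\le Mj\,2^{-j/3} \tag{16}$$

for every dyadic $I=[s,t]\subset(0,1)$ of level $j$. For a free end we may also allow $t=1$.

To prove this, put $r=2^{-j}$ and $x=\gamma(s)+M'\sqrt j\,r^{2/3}$. Leave $\gamma$ at time $s-r$ and follow geodesics through $(x,s)$ and $(x,t)$. Rejoin $\gamma$ at time $t+r$, or stop if $t=1$. For a large random $M'$, Lemma 1 shows that this path avoids $\gamma$ on $I$. By (9), each piece added or removed has weight $O(jr^{1/3})$.

**Proposition 5.** Almost surely the following holds for all admissible $\pi_A,\pi_B$ of finite weight such that $Z=\{\pi_A=\pi_B=\gamma\}$ has measure zero. For every $\delta>0$, the set $Z\cap[\delta,1-\delta]$ has a finite cover by dyadic intervals with $\sum G(I)\le\delta$.

The idea of bounding a null set through its complementary intervals goes back to Besicovitch and Taylor [23]. Here individual intervals can be exceptionally cheap, so we must control many scales around every point at once.

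*Proof.* Put $K=2^{100}$ and $r_j=K^{-j}$. A *block* of generation $j$ is an interval $[ir_j,(i+1)r_j]\subset[0,1]$.

**Step 1: one scale.** Let $\sigma$ be a geodesic and $E$ an open interval in its domain. Let $e_\sigma(E)$ be the infimum of the weight lost on replacing $\sigma|_E$ by a path that has the same ends and avoids $\sigma$ on $E$. Put
$$m_\sigma(t)=\inf_{E\ni t}e_\sigma(E)|E|^{-5/6}.$$

If $\sigma$ has fixed endpoints, then almost surely $m_\sigma>0$ almost everywhere. By symmetry it suffices to check this for the pinned $\gamma$. Every $E\ni t$ contains a dyadic $I$ with $|I|\ge|E|/4$, and $e_\gamma(E)\ge G(I)$. For fixed $t$ there are boundedly many such $I$ at each level. By (13) and Borel–Cantelli only finitely many are cheap, and by (11) each has $G(I)>0$. Fubini's theorem gives the claim.

Now define
$$\kappa(B)=\inf\sum_Ee_\sigma(E)|E|^{1/6}.$$
The infimum is over geodesics $\sigma$ on $[1/K,K]$ with ends in $[-B,B]$, and over countable families of intervals $E\subset[2/K,1]$ whose union has measure at least $1/K$. By (K3) it suffices to consider finitely many geodesics with rational endpoints. For each, the sum is at least $\int_{\cup E}m_\sigma$. Hence $\kappa(B)>0$ almost surely.

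**Step 2: most scales around every point.** Put $n_0=\lceil n/10\rceil$. We claim that there is a constant $\eta_0>0$ for which the following holds almost surely for all large $n$. For every $t\in r_n\mathbb Z\cap[0,1-\delta]$, all but $n/25$ of the indices $j\in[n_0,n)$ are *good*, meaning that

$$\sum_Ee_\gamma(E)\,(|E|/r_j)^{1/6}\ge\eta_0\,r_j^{1/3} \tag{17}$$

for every family of intervals in $[t+2r_{j+1},t+r_j]$ whose union has measure at least $r_{j+1}$.

Consider reference points $(x,t)$ with $t$ as above and $x\in r_n^{2/3}\mathbb Z\cap[-n,n]$. There are at most $K^{2n}$ of them. Center the landscape at $(x,t)$ and rescale the strip $[t+r_{j+1},t+r_{j-1}]$ to $[1/K,K]$. Let $R^{(j)}$ and $\kappa^{(j)}(B)$ be the analogues of $R_\infty$ and $\kappa(B)$ for this strip.

Strips with indices of equal parity are independent and identically distributed. By exponential tails there is a constant $A_0$ such that
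$$P\Big(\sum_{1\le j\le n}R^{(j)}>A_0n\Big)\le K^{-3n}.$$
For any $B$, Step 1 lets us choose $\eta_0$ so small that
$$P\big(\kappa^{(j)}(B)<\eta_0\text{ for at least }n/50\text{ indices}\big)\le2^nP(\kappa(B)<\eta_0)^{n/100}\le K^{-3n}.$$
By Borel–Cantelli, for large $n$ neither event occurs at any reference point.

Given $t$, choose $x$ nearest to $\gamma(t)$ and put $d_j=|\gamma(t+r_j)-x|/r_j^{2/3}$. In the rescaled strip, the ends of $\gamma$ have absolute values $K^{-2/3}d_{j+1}$ and $K^{2/3}d_{j-1}$. At time $1$ the chord gives weight $1/(K+1)$ to the latter. Lemma 1 therefore yields
$$d_j\le K^{-2/3}d_{j+1}+K^{-1/3}d_{j-1}+C\sqrt{R^{(j)}+d_{j-1}+d_{j+1}}\le\tfrac14(d_{j-1}+d_{j+1})+CR^{(j)}.$$

Lemma 1, summed over finer levels, also gives $d_{n_0-1},d_n=O(\sqrt n)$. Summing the last display over $n_0\le j<n$, we obtain $\sum_{j=n_0-1}^nd_j\le CA_0n$ for large $n$.

We can thus fix a deterministic $B$, depending only on $A_0$ and $K$, such that the rescaled ends lie in $[-B,B]$ for all but $n/50$ indices. Choosing $\eta_0$ for this $B$ proves the claim.

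**Step 3: the cover.** Consider a block $P_n$ of generation $n$ that meets $Z\cap[\delta,1-\delta]$. Let $t$ be its left end and $P_0\supset\dots\supset P_n$ its ancestors. Call $j<n$ *branching* if at least five children of $P_j$ to the right of $P_{j+1}$ meet $Z$.

At a non-branching index there are at most five choices of $P_{j+1}$ given $P_j$. So the number of blocks with at most $n/5$ branching indices is at most $10^nK^{n/5}\le K^{n/4}$. By (16), their total cost is $O(nK^{-n/12})$, which tends to zero.

Every remaining block has, for large $n$, at least $n/20$ indices in $[n_0,n)$ that are both branching and good. Fix such an index $j$. The third and fifth of the five children supply times $a,b\in Z\cap P_j$ with
$$[a,b]\subset[t+2r_{j+1},t+r_j],\qquad b-a\ge r_{j+1}.$$
The excursions of $\pi_A$ and $\pi_B$ from $\gamma$ inside $[a,b]$ cover $[a,b]\setminus Z$, which has full measure. By (17), the block $P=P_j$ is *heavy*, meaning that
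$$\sum_{E\subset P}e_\gamma(E)\,(|E|/|P|)^{1/6}\ge\eta_0|P|^{1/3}.$$
Here $E$ runs over the excursions of the two paths that have both ends on $\gamma$.

Summed over all blocks $P$, the left side is at most $2\sum_Ee_\gamma(E)\le2[\ell(\pi_A)+\ell(\pi_B)]$, which is finite. Let $T_n$ be the sum of $|P|^{1/3}$ over heavy blocks of generation at least $n_0$. Then $T_n\to0$.

Consider the heavy blocks of generations in $[n_0,n)$ that meet $[\delta,1-\delta]$. Define the rank of one of them as the number of these blocks containing it. For each integer $1\le i\le n/20$, the blocks of rank $i$ cover all the remaining $P_n$. For some such $i$ they satisfy
$$\sum|P|^{1/3}\le T_n/\lfloor n/20\rfloor .$$
By (16), each has $G(P)\le100Mn|P|^{1/3}$. Their total cost is therefore $O(T_n)$, which also tends to zero. ∎

### B. Hard-core limit

By (15) and (K6), $\Gamma(\infty)$ is almost surely finite. Fix a small dyadic $\delta$. Take a continuum pair of zero overlap whose total excitation energy is at most $\Gamma(\infty)+\delta$. Add one nearly optimal avoiding path for each interval supplied by Proposition 5.

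This finite family has total excitation energy at most $\Gamma(\infty)+3\delta$. At each time in $[\delta,1-\delta]$ some member differs from $\gamma$. By compactness and Lemma 2, the lattice approximations have the same property relative to $\gamma_L$ for large $L$.

To cover the first rows, add the optimal hard-core pair from the origin to $(0,2\delta)$, with both paths continued optimally. Its total excitation energy has two parts. One is $(2\delta)^{1/3}$ times a variable that is tight by (K6). The other is twice the excitation energy of the best path through $(0,2\delta)$, and its upper limit is at most
$$2\big[W(\gamma)-\mathcal L(0,0;0,2\delta)-\mathcal L(0,2\delta;\gamma(1),1)\big].$$
Both parts vanish in probability as $\delta\to0$. A pinned end is treated symmetrically. For a free end, apply (16) to $[1-\delta,1]$.

Sorting all these paths as in (14) produces a hard-core pair. Hence
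$$\Gamma_L(\lambda_L)\le\Gamma_L(\infty)\le\Gamma(\infty)+o(1)\quad\text{in probability}.$$
Together with (15), this completes Theorem 1.

It also shows that $\Gamma_L(\infty)-\Gamma_L(\lambda_L)\to0$ whenever $\lambda_L\to\infty$. Equation (7) follows from (4) and (K6). The contact energy is negligible because, for finite $\lambda_L$,
$$\tfrac12\lambda_Lq_L\le\Gamma_L(\lambda_L)-\Gamma_L(\lambda_L/2)\to0 .$$

For a given sample, choose $\lambda_L\to\infty$ so slowly that $\Gamma_L(\lambda_L)\to\sup_{\lambda<\infty}\Gamma(\lambda)$. By (15) this supremum equals $\Gamma(\infty)$. Integrating $\Gamma'$ and using (K6) gives (8).

### C. Absence of factorization

Factorization in the sense of [2] would make the total energy a sum of two independent single-polymer energies. The limit in (7) would then be $\nu(\xi_1+\xi_1')$, with $\xi_1'$ an independent copy of $\xi_1$.

By [20], $\log P(\xi_1<-s)\sim-\beta s^3/24$. Convexity of $s^3$ gives
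$$\log P(\xi_1+\xi_1'<-2s)\sim-\beta s^3/12 .$$
On the other hand, $\xi_2<\xi_1$ implies $P(\xi_1+\xi_2<-2s)\ge P(\xi_1<-s)$. No translation can match these two tails. This completes Theorem 3. ∎

## VIII. Conclusion

The response of the DPRM to a contact repulsion is described by a single random concave function $\Gamma$ of $\epsilon L^{2/3}/2$. Its value is the interaction energy and its slope is the overlap. It interpolates between two coincident polymers and a hard-core pair, with no further regime between $\epsilon\sim L^{-2/3}$ and $\epsilon=\infty$ on the energy scale $L^{1/3}$.

The overlap length and the weak-perturbation exponent of [2,5] are thereby confirmed. The factorization criterion, however, fails in this model. The replicas lose their overlap, but their total energy retains the level repulsion of a random matrix.

Our proofs concern zero temperature and exponential disorder. We expect the same limit at positive temperature and for other disorder laws, after a change of units, but have not proved this. We also expect that the logarithm in (6) and the exceptional set in Theorem 1 can be removed. At large $\lambda$, monotonicity and (8) give $Q(\lambda)=o(1/\lambda)$, and the exact decay exponent remains open.
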